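# Winding numbers and the lifting problem for autohomeomorphisms of $\mathbb N^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow proved that, consistently, $\mathbb N^*$ has nontrivial autohomeomorphisms and none of them lifts to $(\mathbb N\times[0,1])^*$. We give a short proof that uses no forcing axiom and no earlier triviality theorem. The model is obtained from a model of CH by a product of Silver-type forcings.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$, $\mathbb M=\mathbb N\times[0,1]$ and $X^*=\beta X\setminus X$. Let $\mathrm{pr}:\mathbb M^*\to\mathbb N^*$ be the natural projection. Its fibres are the components of $\mathbb M^*$, so every autohomeomorphism $\Psi$ of $\mathbb M^*$ *induces* an autohomeomorphism $H$ of $\mathbb N^*$ with $\mathrm{pr}\circ\Psi=H\circ\mathrm{pr}$. Dow and Hart [6] asked whether every $H$ arises in this way. This is clear when $H$ is *trivial*, that is, given by a bijection between cofinite subsets of $\mathbb N$.

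**Previous results.** Brian, Dow and Hart [3] showed that the answer is yes under CH. Dow [4] showed that, consistently, nontrivial autohomeomorphisms of $\mathbb N^*$ exist and only the trivial ones are induced. To my knowledge, his is the only previous proof of this theorem.

Dow forces with Veličković's poset [13] over a model of PFA. He imports from [5] the theorem that every automorphism in this model is trivial on an ideal that is ccc over fin. He then develops a theory of cut-sets of $\mathbb M^*$ and proves a second such triviality theorem for them, using open colourings and the method of Shelah and Steprāns [10].

**What is new.** We prove Dow's theorem without any of this machinery, in a different model. Let $\mathbb P$ be the countable support product of $\aleph_2$ copies of Miller's infinitely equal forcing, defined in Section 3.

**Theorem.** *Assume CH. Then $\mathbb P$ forces both of the following.*

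**(A)** *Every autohomeomorphism of $\mathbb N^*$ induced by an autohomeomorphism of $\mathbb M^*$ is trivial.*

**(B)** *There is a nontrivial autohomeomorphism of $\mathbb N^*$.*

In particular, only the consistency of ZFC is needed. Unlike Dow's model, ours does not satisfy Martin's Axiom.

For (A), winding numbers turn $\Psi$ into an additive map on $\mathbb Z^{\mathbb N}/\mathrm{fin}$. A symmetry of $\mathbb P$ shows that this map is locally given by a continuous function on ground model vectors, and additivity then determines it. Part (B) follows from a fusion lemma already needed for (A). We assume only textbook forcing and basic facts about $\beta\mathbb M$.

**Credit.** The winding number is an additive replacement for Dow's count of oscillations in [4]. The use of Silver-type reals to obtain local liftings comes from Shelah–Steprāns [11] and Farah–Shelah [7]. For (B) we use Veličković's involutions [13] and take a limit along an $\omega_1$-sequence, in the manner of [12] and of the "bowties" of Brian and Dow [2].

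**Notation.** "Almost all" means all but finitely many, and $=^*$, $\subseteq^*$ allow finitely many exceptions. We write $1_A$ for the characteristic function of $A$. Automorphisms of $\mathcal P(\mathbb N)/\mathrm{fin}$ are represented by maps on $\mathcal P(\mathbb N)$.

## 2. Winding numbers

Let $\Psi$ induce $H$, and let $\varphi$ be the automorphism of $\mathcal P(\mathbb N)/\mathrm{fin}$ given by $\varphi(A)^*=H^{-1}[A^*]$. For $u\in\mathbb N^*$ and $a\in[0,1]^{\mathbb N}$, let $a_u$ be the $u$-limit of the points $(n,a_n)$. We use the standard fact that $\Psi$ preserves end points (see [8, §2] and [3, §4]):
$$\Psi[\{0_u,1_u\}]=\{0_{H(u)},1_{H(u)}\}.\tag{1}$$

We recall the reason. The points $a_u$ are dense in the fibre $\mathrm{pr}^{-1}(u)$. Each splits the fibre into two continua $[0,a]_u$ and $[a,1]_u$, the $u$-limits of the corresponding intervals, which meet only in $a_u$. So no proper subcontinuum contains both $0_u$ and $1_u$. Any other pair of points lies in a proper subcontinuum of the form $[a,1]_u$ or $[0,a]_u$.

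**Lemma 1 (ZFC).** *There is a map $\Lambda:\mathbb Z^{\mathbb N}\to\mathbb Z^{\mathbb N}$ such that, for all $k,l\in\mathbb Z^{\mathbb N}$ and $A\subseteq\mathbb N$,*
$$\Lambda(k+l)=^*\Lambda(k)+\Lambda(l),\qquad \Lambda(k\cdot1_A)=^*\Lambda(k)\cdot1_{\varphi(A)},\qquad \Lambda(1)=^*1.\tag{2}$$

*Proof.* For bounded continuous $f,f':\mathbb M\to\mathbb C$, call $f'$ a *pullback* of $f$ if $\beta f'=\beta f\circ\Psi$ on $\mathbb M^*$. Pullbacks exist by Tietze's theorem, are unique up to functions vanishing at infinity, and respect sums and products. The function $1_{\varphi(A)\times[0,1]}$ is a pullback of $1_{A\times[0,1]}$.

Put $e_k(n,t)=\exp(2\pi i\,k(n)t)$ and let $e_k'$ be a pullback. Then $|e_k'|\to1$ at infinity. By (1), both $e_k'(m,0)$ and $e_k'(m,1)$ tend to $1$. So for large $m$ the path $e_k'(m,\cdot)$ avoids $0$, and its total change of argument is $2\pi W(k)(m)+o(1)$ for an integer $W(k)(m)$. Up to $=^*$, the sequence $W(k)$ does not depend on the pullback, since the ratio of two pullbacks tends to $1$.

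Since $e_{k+l}=e_ke_l$, the map $W$ satisfies the first equation of (2). Since $e_{k\cdot 1_A}$ equals $e_k$ on $A\times[0,1]$ and $1$ elsewhere, it satisfies the second.

Let $\tau$ be a real pullback of $(n,t)\mapsto t$. By (1), $|\tau(m,1)-\tau(m,0)|\to1$. As $\exp(2\pi i\tau)$ is a pullback of $e_1$, we get $W(1)(m)=\pm1$ for almost all $m$. Put $\Lambda(k)=W(1)\cdot W(k)$. ∎

The space $\mathbb M^*$ plays no further role.

## 3. The forcing

From now on the ground model $V$ satisfies CH. A *cell* is a pair $(\xi,n)\in\omega_2\times\mathbb N$. It lies in *row* $\xi$, and its possible values are $0,\dots,n$. A condition in $\mathbb P$ assigns values to countably many cells and leaves infinitely many cells *free* in every row. Stronger conditions are larger functions. Each row is a version of the infinitely equal forcing ([9], [1, §7.4.C]).

By CH and the $\Delta$-system lemma, $\mathbb P$ is $\aleph_2$-cc. For a generic filter $G$, the function $g=\bigcup G$ gives a value to every cell. We use two elementary operations.

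**Overwriting.** Let $p\cup w$ and $p\cup w'$ be conditions, where $w,w'$ assign values to the same set $C$ of free cells of $p$. Replacing $w$ by $w'$ is an isomorphism between the cones below these conditions. It turns a generic $G\ni p\cup w$ into a generic $G'\ni p\cup w'$, whose union is $g$ overwritten by $w'$. We have $V[G']=V[G]$, and a condition leaving $C$ free belongs to $G$ if and only if it belongs to $G'$.

**Fusion.** Build conditions $p_1\subseteq p_2\subseteq\cdots$ and finite sets of cells $C_1\subseteq C_2\subseteq\cdots$, with $C_k$ free in $p_k$. At stage $k$ we may choose any extension $p_{k+1}$ of $p_k$ leaving $C_k$ free. We then form $C_{k+1}$ by adding a free cell of $p_{k+1}$. By bookkeeping, each of the countably many rows mentioned by the $p_k$ contributes infinitely many cells. Then $\bigcup_kp_k$ is a condition.

**Lemma 2 (reading).** *If $p\Vdash\dot y\in\mathbb Z^{\mathbb N}$, there are $q\supseteq p$, finite sets of cells $C_k$ and functions $R_k$ such that $q\Vdash\dot y(k)=R_k(\dot g{\restriction}C_k)$ for all $k$.*

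We abbreviate the conclusion as $q\Vdash\dot y=R(\dot g)$.

*Proof.* At stage $k$ of a fusion, go through the finitely many assignments $s$ on $C_k$. For each, add $s$ to the current condition, extend to decide $\dot y(k)$, call the value $R_k(s)$, and erase $s$. ∎

Thus every function in $\mathbb N^{\mathbb N}\cap V[G]$ is bounded by one in $V$. Consequently:

$(*)$ For every infinite $A\subseteq\mathbb N$ in $V[G]$, there is in $V$ a partition of $\mathbb N$ into finite intervals $J_1<J_2<\cdots$, each containing at least two points of $A$.

**Lemma 3 (guessing).** *Let $(U_t)_{t\in T}$ be a family of clopen subsets of $\mathcal P(\mathbb N)$, the whole family being coded in $V$. In $V[G]$, let $Z\subseteq\mathbb N$ and $Y_1,Y_2,\ldots\subseteq T$. Suppose that, for each $j$, every finite subset of $\mathcal P(\mathbb N)$ is contained in some $U_t$ with $t\in Y_j$. Then there is a sequence $(t_j)\in V$ such that $Z\in U_{t_j}$ for all $j$, and $t_j\in Y_j$ for infinitely many $j$.*

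*Proof.* Start a fusion from any condition forcing the hypotheses. At stage $k$, go through the assignments $s$ on $C_k$, using the next unused index $j$ for each. Given the current condition $r$, we find $t_j$ and $r'\supseteq r$, leaving $C_k$ free, such that
$$r'\Vdash\dot Z\in U_{t_j}\qquad\text{and}\qquad r'\cup s\Vdash t_j\in\dot Y_j.$$

To see that they exist, take a generic $G\ni r\cup s$. For each assignment $s'$ on $C_k$, let $G_{s'}$ be obtained by overwriting $s$ with $s'$. The finitely many sets $\dot Z^{G_{s'}}$ belong to $V[G]$, so they lie in a single $U_{t_j}$ with $t_j\in\dot Y_j^G$. In each $G_{s'}$ choose an extension of $r\cup s'$ that forces $\dot Z\in U_{t_j}$ and, if $s'=s$, also forces $t_j\in\dot Y_j$. Erase the values on $C_k$ from these conditions. The results all belong to $G$, so their union $r'$ is a condition, and it is as required.

A generic containing the fusion limit extends one assignment $s$ at each stage. Hence it satisfies $t_j\in Y_j$ for at least one index $j$ from each stage. ∎

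Let $\mathbb T$ be the set of nonempty finite subsets of $\mathbb N$. For $A\subseteq\mathbb N$, let
$$\mathrm{br}(A)=\{A\cap[1,n]:n\in A\}\subseteq\mathbb T$$
be its branch of initial segments.

**Corollary 4.** *The following hold in $V[G]$.*

(a) *If $(K_n)\in V$ is a sequence of nonempty finite sets, then $V\cap\prod_nK_n$ is not meagre in $\prod_nK_n$.*

(b) *If $A\subseteq\mathbb N$ and $Y\subseteq\mathbb T\setminus\mathrm{br}(A)$ is infinite, then there is $S\in V$ with $S\subseteq\mathbb T\setminus\mathrm{br}(A)$ and $S\cap Y$ infinite.*

*Proof.* (a) By the usual description of meagre sets, a meagre $M$ has a point $z$ and an interval partition such that no point agreeing with $z$ on infinitely many of the intervals lies in $M$. By $(*)$, there is an interval partition $(J_j)\in V$ such that each $J_j$ contains one of those intervals.

Apply Lemma 3 with $T$ the set of finite partial choice functions for $(K_n)$, every $U_t=\mathcal P(\mathbb N)$, and $Y_j=\{z{\restriction}J_j\}$. In $V$, take a point extending every $t_j$ whose domain is $J_j$. This point is not in $M$.

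(b) Suppose first that $Y\cap\mathrm{br}(Z)$ is infinite for some $Z$. Pick $t$ in this intersection, and let $S$ consist of all members of $\mathbb T$ having $t$ as an initial segment.

Otherwise, Lemma 3 applies to the set $A$, with $U_t=\{Z:t\notin\mathrm{br}(Z)\}$ and $Y_j=\{t\in Y:\max t\ge j\}$. Put $S=\{t_j:j\in\mathbb N\}$. ∎

For the next lemma, fix in $V$ a partition of $\mathbb T$ into finite sets $T_i$ $(i\in\mathbb N)$. Put $T_a=\bigcup_{i\in a}T_i$ for $a\subseteq\mathbb N$, and let
$$K=\prod_{t\in\mathbb T}\{0,\dots,\max t+1\}.$$

**Lemma 5 (continuity).** *In $V[G]$, let $\Theta:K\to\mathbb Z^{\mathbb N}$ and $b:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ satisfy*
$$\Theta(x\cdot1_{T_a})=^*\Theta(x)\cdot1_{b(a)}\quad\text{for all }x\text{ and }a.$$
*Then there are an infinite $a\in V$ and a continuous $F:K\to\mathbb Z^{\mathbb N}$ such that $\Theta(x)=^*F(x)$ for every $x\in K\cap V$ supported in $T_a$.*

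*Proof.* Let $p$ force the hypothesis. We find an extension forcing the conclusion. Choose nice names for the $\aleph_1$ reals $\dot\Theta(x)$ and $\dot b(a)$ with $x,a\in V$. By the $\aleph_2$-cc, some row $\gamma$ is mentioned neither in these names nor in $p$.

Choose $n_1<n_2<\cdots$ and surjections $\rho_i:\{0,\dots,n_i\}\to\{x{\restriction}T_i:x\in K\}$. Let $\dot z$ name the point of $K$ with $\dot z{\restriction}T_i=\rho_i(\dot g(\gamma,n_i))$. Extend $p$ by filling all cells of row $\gamma$ other than the $(\gamma,n_i)$. By Lemma 2, some further extension $q$ forces $\dot\Theta(\dot z)=R(\dot g)$.

Split the set $\{i:(\gamma,n_i)\text{ is free in }q\}$ into two infinite parts, and let $a$ be one of them. For $x\in K$, let $w_x$ assign to each $(\gamma,n_i)$ with $i\in a$ the least $\rho_i$-preimage of $x{\restriction}T_i$. We show that $q\cup w_0$ forces the conclusion.

Let $G\ni q\cup w_0$ be generic, let $g_x$ be $g$ overwritten by $w_x$, and put
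$$F(x)=R(g_x)\cdot1_{b(a)}.$$
Each coordinate of $F(x)$ depends on finitely many coordinates of $x$, so $F$ is continuous.

Let $x\in K\cap V$ be supported in $T_a$. Then $g_x$ comes from a generic $G_x\ni q$, and $\dot z^{G_x}\cdot1_{T_a}=x$. By the choice of $\gamma$, the filters $G$ and $G_x$ give the same values to $\dot\Theta(x)$ and $\dot b(a)$. Applying the hypothesis to $G_x$ gives
$$\Theta(x)=\dot\Theta^{G_x}(x)=^*\dot\Theta^{G_x}(\dot z^{G_x})\cdot1_{b(a)}=R(g_x)\cdot1_{b(a)}=F(x).\qquad∎$$

## 4. Proof of (A)

Work in $V[G]$. Let $\varphi$ and $\Lambda$ be as in Section 2, and put $\sigma=\Lambda(\mathrm{id})$, where $\mathrm{id}(n)=n$. We prove that
$$\varphi(A)\subseteq^*\sigma^{-1}[A]\quad\text{for all }A\subseteq\mathbb N.\tag{3}$$
Applying (3) to complements gives $\varphi(A)=^*\sigma^{-1}[A]$. Since $\varphi$ is an automorphism, $\sigma$ then restricts to a bijection between cofinite subsets of $\mathbb N$, and $H$ is trivial.

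Suppose that (3) fails for $A$. The infinite set $\varphi(A)\setminus\sigma^{-1}[A]$ is, modulo finite, the image of an infinite subset of $A$. Passing to that subset, we may assume that $A$ is infinite and
$$\sigma(m)\notin A\quad\text{for almost all }m\in\varphi(A).\tag{4}$$

**Step 1: a continuous map.** The set $A$ need not belong to $V$, so we index vectors by $\mathbb T$. For $x\in\mathbb Z^{\mathbb T}$, put $\Theta(x)=\Lambda(x^A)$, where
$$x^A(n)=\begin{cases}x(A\cap[1,n])&\text{if }n\in A,\\0&\text{otherwise.}\end{cases}$$
By (2), up to $=^*$ the map $\Theta$ is additive and vanishes on finitely supported vectors. Also, for $S\subseteq\mathbb T$,
$$\Theta(1_S)=^*1_{\varphi(A_S)},\quad\text{where }A_S=\{\max t:t\in S\cap\mathrm{br}(A)\}\subseteq A.\tag{5}$$

Take $(J_i)\in V$ as in $(*)$ and let $T_i=\{t:\max t\in J_i\}$. By (2), Lemma 5 applies with $b(a)=\varphi(\bigcup_{i\in a}J_i)$. Fix the resulting $a$ and $F$, and write $F_m(x)=F(x)(m)$.

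**Step 2: the map is given by evaluation.** Consider the space of pairs $(x,c)$ of integer vectors supported in $T_a$ with
$$0\le x(t)\le\max t,\qquad c(t)\in\{0,1\}.$$
In this step $x$ and $c$ always obey these bounds. Every such pair in $V$ satisfies, for almost all $m$,
$$F_m(x+c)=F_m(x)+F_m(c)\qquad\text{and}\qquad F_m(c)\in\{0,1\}.\tag{6}$$
For each $m_0$, the pairs satisfying (6) for all $m\ge m_0$ form a closed set. By Corollary 4(a), one of these closed sets has nonempty interior.

So there are $m_0$, a finite $E\subseteq T_a$ and a pair $(x_0,c_0)$ supported in $E$ with the following property: (6) holds for $(x_0+x,c_0+c)$ whenever $m\ge m_0$ and $x,c$ are supported in $D=T_a\setminus E$. Increase $m_0$ so that $F_m(x_0)=F_m(c_0)=0$ for $m\ge m_0$.

For $m\ge m_0$ and $y\in K$ supported in $D$, put $L_m(y)=F_m(x_0+c_0+y)$. For $x,c$ supported in $D$ we then have
$$L_m(x+c)=F_m(x_0+x)+F_m(c_0+c).$$
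Setting $c=0$, and then $x=0$, identifies the two terms on the right. Hence
$$L_m(x+c)=L_m(x)+L_m(c)\qquad\text{and}\qquad L_m(c)\in\{0,1\}.$$
By induction, $L_m(x)=\sum_tx(t)L_m(1_{\{t\}})$ for finitely supported $x$. Each coefficient $L_m(1_{\{t\}})$ is $0$ or $1$. At most one is $1$, because $L_m(1_{\{t,t'\}})\le1$.

Let $B$ be the set of $m\ge m_0$ for which some coefficient is $1$, and let $h(m)\in D$ be its index. By continuity, for every $x$ supported in $D$ we have $L_m(x)=x(h(m))$ if $m\in B$, and $L_m(x)=0$ otherwise. If also $x\in V$, then $\Theta(x)=^*\Theta(x_0+c_0+x)=^*F(x_0+c_0+x)$. So for each $x\in V$ supported in $D$, and almost all $m$,
$$\Theta(x)(m)=\begin{cases}x(h(m))&\text{if }m\in B,\\0&\text{otherwise.}\end{cases}\tag{7}$$

**Step 3: the contradiction.** By (5) and (7),
$$h^{-1}[S]=^*\varphi(A_S)\quad\text{for all }S\subseteq D\text{ in }V.\tag{8}$$
Taking singletons shows that $h$ is finite-to-one. The set $A_D$ is infinite, because every $J_i$ meets $A$. So $B=^*\varphi(A_D)$ is infinite, and $B\subseteq^*\varphi(A)$.

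Apply (7) to the ground model vector $x(t)=1_D(t)\max t$. Here $x^A=\mathrm{id}\cdot1_{A_D}$, so $\Theta(x)=^*\sigma\cdot1_B$. Therefore
$$\sigma(m)=\max h(m)\quad\text{for almost all }m\in B.$$
By (4), $h(m)\notin\mathrm{br}(A)$ for almost all $m\in B$. Thus $Y=h[B]\setminus\mathrm{br}(A)$ is infinite.

Take $S$ from Corollary 4(b), and intersect it with $D\in V$. Then $h^{-1}[S]$ is infinite while $A_S=\emptyset$. This contradicts (8). ∎

## 5. Proof of (B)

In $V$, partition $\mathbb N$ into blocks $I_n$ of size $2n$. Let $Q\in V$ be the set of involutions $f$ of $\mathbb N$ that preserve each block and for which the sets $\mathrm{Fix}_n(f)=\{i\in I_n:f(i)=i\}$ have unbounded size. These sizes are even. Write $f'\preceq f$ if $f'$ agrees with $f$ at almost all points moved by $f$. This relation is transitive.

In $V$, every sequence $f_1\succeq f_2\succeq\cdots$ has a lower bound. Indeed, choose $n_1<n_2<\cdots$ such that $|\mathrm{Fix}_{n_j}(f_j)|\ge j$ and, from block $n_j$ on, $f_j$ agrees with each earlier $f_l$ at the points $f_l$ moves. Use $f_j$ on the blocks $I_n$ with $n_j\le n<n_{j+1}$, and the identity before block $n_1$.

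Say that $f$ *settles* $Z\subseteq\mathbb N$ if each $\mathrm{Fix}_n(f)$ is contained in $Z$ or disjoint from $Z$. Then
$$f\text{ settles }Z\text{ and }f'\preceq f\quad\Longrightarrow\quad f'[Z]=^*f[Z].\tag{9}$$
This is because, on almost every block, $f'$ agrees with $f$ off $\mathrm{Fix}_n(f)$ and therefore permutes $\mathrm{Fix}_n(f)$.

**Lemma 6.** *For $f\in Q$ and $Z\subseteq\mathbb N$ in $V[G]$, some $f'\preceq f$ in $Q$ settles $Z$ and moves infinitely many fixed points of $f$.*

*Proof.* For $t\in\mathbb T$, let $U_t$ consist of the sets that contain $t$ or miss $t$. Let $Y_j$ consist of the $2j$-element proper subsets of the sets $\mathrm{Fix}_n(f)$. The hypothesis of Lemma 3 holds by the pigeonhole principle.

Both $(Y_j)$ and the resulting sequence $(t_j)$ lie in $V$. So in $V$ we can select infinitely many terms $t_j\in Y_j$ lying in distinct blocks. Let $f'$ agree with $f$ at the points $f$ moves, fix the points of the selected $t_j$, and pair off the remaining points within each block. ∎

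**One sequence settles every set.** Consider pairs $(p,R)$, where $p\in\mathbb P$ and $R=(C_k,R_k)_k$ is as in Lemma 2 with values in $\{0,1\}$. We regard $R(\dot g)$ as a name for a subset of $\mathbb N$. By CH, the pairs mentioning only rows below $\omega$ can be listed as $(p^\alpha,R^\alpha)$, $\alpha<\omega_1$.

In $V$, build a descending sequence $(f_\alpha)_{\alpha<\omega_1}$ in $Q$, taking lower bounds at limits. By Lemma 6 we can choose $f_{\alpha+1}$ so that

- $f_{\alpha+1}$ moves infinitely many fixed points of $f_\alpha$, and
- some extension of $p^\alpha$ forces that $f_{\alpha+1}$ settles $R^\alpha(\dot g)$.

An arbitrary pair $(p,R)$ mentions countably many rows, so a permutation of the rows carries it to a listed pair. Such permutations are automorphisms of $\mathbb P$. Hence some extension of $p$ forces that some $f_\alpha$ settles $R(\dot g)$. By Lemma 2 and density, every $Z\subseteq\mathbb N$ in $V[G]$ is settled by some $f_\alpha$.

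**The automorphism.** Work in $V[G]$. By (9), $f_\alpha[Z]$ is eventually constant modulo finite. Call its eventual value $\psi(Z)$. Each $f_\alpha$ is an involution, so modulo finite $\psi$ preserves the Boolean operations and $\psi\circ\psi$ is the identity. Thus $\psi$ is an automorphism of $\mathcal P(\mathbb N)/\mathrm{fin}$.

Suppose that $\psi$ is induced by a bijection $e$ between cofinite sets. Then $e(e(i))=i$ for almost all $i$. Put $Z=\{i:e(i)>i\}$, so that $\psi(Z)=^*\{i:e(i)<i\}$. Let $f_\alpha$ settle $Z$, and let $C$ be the set of fixed points of $f_\alpha$. Then
$$\psi(Z)\cap C=^*f_\alpha[Z]\cap C=Z\cap C.$$
As $Z$ and $\psi(Z)$ are almost disjoint, both meet $C$ in a finite set. So $e$ fixes almost all points of $C$, and $\psi(X)=^*X$ for every $X\subseteq C$.

But $X=\{i\in C:f_{\alpha+1}(i)>i\}$ is infinite and is settled by $f_{\alpha+1}$. Hence $\psi(X)=^*f_{\alpha+1}[X]$, which is disjoint from $X$. This contradiction shows that $\psi$ is nontrivial. Its Stone dual is the autohomeomorphism required in (B), and the Theorem is proved. ∎
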